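\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Equations of Fermat type in free skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16K40; 16S10; 16S85; 20E05.}

\begin{abstract}
Let $U$ be a free skew field over an arbitrary field $K$. We prove that
all solutions in $U$ of the equations
\[
f^{k}+g^{l}=h^{m},\qquad f^{k}g^{l}=h^{m},\qquad k,l,m\geq 2,
\]
consist of commuting elements. In particular, the free associative algebra
has no noncommuting Pythagorean triples. More generally, if two elements of
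$U$ do not commute and neither of them generates its centralizer, then
their sum and their product generate their centralizers. We also extend the
theorem of Baumslag and Steinberg from free groups to the multiplicative
group of $U$. The results follow from an analogue of the theorem of
Shenitzer on amalgamated products, which we prove by studying left ideals
of $U\otimes U^{\op}$ inside an algebra of Malcev -- Neumann series.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field of any characteristic and let $K\langle X\rangle$ be the
free associative algebra on a finite set $X$. Its universal field of
fractions $U$ is called the free skew field, and the elements of $U$ are the
noncommutative rational functions. The multiplicative group of $U$ contains
the free group $G$ on $X$. We are interested in the relations which
noncommuting elements of $U$ can satisfy.

In $G$ this subject is classical. Lyndon \cite{Ly} showed that
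$f^2g^2=h^2$ forces $f,g,h$ to commute, and Lyndon and Sch\"utzenberger
\cite{LS} proved the same for $f^kg^l=h^m$ with $k,l,m\geq 2$. Baumslag and
Steinberg \cite{BS} replaced the left hand side by any word
$w(f_1,\ldots,f_n)$ which is neither primitive nor a proper power. Then
$f_1,\ldots,f_n,h$ generate a subgroup of rank less than $n$. A closely
related theorem of Shenitzer \cite{Sh} states that if a product of two free
groups amalgamated over an infinite cyclic subgroup is free, then this
subgroup is a free factor of one of them. See Louder and Wilton \cite{LW}
for further generalizations.

In $K\langle X\rangle$ and in $U$, an equation with two terms,
$p(f)=q(g)$, is handled by the theory of centralizers. By the theorem of
Bergman \cite{B1}, the centralizer of a nonscalar element of
$K\langle X\rangle$ is a polynomial algebra in one variable. Centralizers
of nonscalar elements of $U$ are commutative, see Cohn \cite{C1}, and for
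$K=\mathbb C$ they have recently been shown to be function fields of genus
at most one \cite{E}. The case of the group algebra $KG$ is treated by
Myasnikov and Miasnikov \cite{MM}. These results describe elements which
are already known to commute. For equations with three terms, commutation
is exactly what has to be proved.

\begin{problem}\label{main problem}
Let $p,q,r\in K(z)$ be rational functions of degree at least $2$, and let
$f,g,h\in U$ satisfy
\[
p(f)+q(g)=r(h)\quad\text{or}\quad p(f)q(g)=r(h).
\]
Do $f,g,h$ commute?
\end{problem}

We know of no earlier treatment of this problem, even for the equation
$f^2+g^2=h^2$ in $K\langle X\rangle$. It cannot be decided by expanding in
power series, because there the root of $f^2+g^2$ may exist. Equations
between two monomials in free algebras are studied by Sela \cite{Se}.

In this paper we answer Problem \ref{main problem} affirmatively. We say
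that $a\in U\setminus K$ {\it generates its centralizer} if this centralizer
is $K(a)$. Theorem \ref{centralizer theorem} states that {\it if $a$ and $b$
do not commute and neither of them generates its centralizer, then both
$a+b$ and $ab$ generate their centralizers.} So does every nonzero
commutator $ab-ba$.

For longer equations we use the rank of a finitely generated skew subfield
of $U$. It is equal to $n$ for a free skew field on $n$ generators, and it
is at most 1 exactly for the commutative subfields. We show that every
solution of
\[
p_1(f_1)+\cdots+p_n(f_n)=r(h),\quad n\geq 2,\quad \deg p_i\geq 2,\quad \deg r\geq 2,
\]
generates a skew field of rank less than $n$
(Theorem \ref{Fermat theorem}). The theorem of Baumslag and Steinberg holds
in $U$ with the same assumptions on the word as in $G$
(Theorem \ref{word theorem}).

All these statements follow from Theorem \ref{amalgam theorem}, an analogue
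of the theorem of Shenitzer. There the role of primitive elements is played
by unimodular ones. An element $a$ of a skew field $E$ is {\it unimodular
in} $E$ if some $K$-derivation $E\to E\otimes_KE$ sends $a$ to $1\otimes 1$.
This is sufficient for our applications, but the analogy with groups would
be complete only with an affirmative answer to the next question, which we
leave open.

\begin{problem}
Does every unimodular element of $U$ belong to a free generating set of $U$?
\end{problem}

We attach to a skew subfield $E$ of $U$ the kernel $I_E$ of the map
$U\otimes_KU\to U\otimes_EU$. The use of such bimodules and of hereditary
rings in the study of skew subfields goes back to Bergman and Dicks
\cite{BD} and Schofield \cite{Sc}. The recognition of amalgamated products
by intersections of one-sided ideals is due, for groups, to Lewin \cite{L1}.
We collect these tools in Section 1. The main new step is the description
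in Section 2 of the left ideals of rank one which contain
$a\otimes 1-1\otimes a$. It rests on the conjugacy theorem of Bergman
\cite{B2} and on the fact that two different two-sided translates of a
maximal cyclic subgroup of $G$ have at most one common element.

\section{Skew subfields and their bimodules}

All rings are $K$-algebras. Homomorphisms, derivations and unadorned tensor
products are over $K$. We write $C_E(a)$ for the centralizer of $a$ in $E$,
and $K(f_1,\ldots,f_n)$ for the skew field generated by $f_1,\ldots,f_n$.
We shall use the following known facts.

(a) A fir (free ideal ring) embeds in its universal field of fractions,
which is its universal localization at the full matrices. Here an
$n\times n$ matrix is full if it is not a product of an $n\times(n-1)$ and an
$(n-1)\times n$ matrix. Submodules of free modules over a fir are free. If
$S$ is a skew field, then $S\otimes K\langle X\rangle$ and the tensor ring of
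any $S$-bimodule are firs. So is the ring coproduct $E_1\ast_CE_2$ of two
skew fields over a common skew subfield. We denote its universal field of
fractions by $E_1\circ_CE_2$. See \cite[Chapters 2 and 7]{C3} and
\cite[Chapter 5]{C2}.

(b) If $B$ is a universal localization of a ring $A$, then
$\Tor_1^A(B,B)=0$. If $A$ is left hereditary, then so is $B$. See \cite{BD}
and \cite[Chapter 4]{Sc}.

(c) Fix a linear order of $G$ which is invariant on both sides. For a skew
field $S$, the series $\sum s_\gamma\gamma$ with $s_\gamma\in S$,
$\gamma\in G$, and well ordered support form the Malcev -- Neumann skew
field $S((G))$, in which $G$ commutes with $S$. The skew subfield of
$K((G))$ generated by $X$ is the free skew field $U$, see Lewin \cite{L2}.

For a skew field $S$ let $S^e=S\otimes S^{\op}$, so that
$(a\otimes b)(u\otimes v)=au\otimes vb$. We identify $S$-bimodules with left
$S^e$-modules and put
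\[
a'=a\otimes 1,\qquad a''=1\otimes a,\qquad da=a'-a''.
\]
A derivation $\delta$ satisfies $\delta(ab)=a'\delta b+b''\delta a$, and $d$
is a derivation. Comparing $\delta(ac)$ with $\delta(ca)$, we obtain
\begin{equation}\label{commuting}
da\cdot\delta c=dc\cdot\delta a\quad\text{if}\quad ac=ca.
\end{equation}
For a skew subfield $E$ of $S$, let $I_E$ be the left ideal of $S^e$
generated by $dE$. It is already generated by the elements $df$, where $f$
runs over any generating set of the skew field $E$. Since
$S^e/I_E=S\otimes_ES$, we have
\begin{equation}\label{membership}
dc\in I_E\quad\text{if and only if}\quad c\in E.
\end{equation}
If $\{u_i\}$ is a left basis and $\{v_j\}$ is a right basis of $S$ over $E$,
then $\{u_i\otimes v_j\}$ is a left basis and $\{v_j\otimes u_i\}$ is a right
basis of $S^e$ over $E^e$. We always choose bases which contain 1.

The first lemma is a special case of a result of Krause and
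\v S\v tov\'\i\v cek \cite{KS} on homological epimorphisms of hereditary
rings. We include a direct proof.

\begin{lemma}\label{Tor lemma}
A homomorphism from a fir $A$ to a skew field $S$ extends to the universal
field of fractions of $A$ if and only if $\Tor_1^A(S,S)=0$.
\end{lemma}

\begin{proof}
The necessity follows from (b), because $S$ is free on both sides over any
skew subfield. Conversely, let $\Tor_1^A(S,S)=0$ and let an $n\times n$
matrix $M$ over $A$ become singular over $S$. Choose a nonzero row
$u\in S^n$ with $uM=0$. Let $Z$ and $Y$ be the kernel and the image of the
map of right $A$-modules $A^n\to S$, $v\mapsto uv$. Since $\Tor_2^A$
vanishes, $\Tor_1^A(Y,S)$ embeds in $\Tor_1^A(S,S)=0$. Hence $Z\otimes_AS$
embeds in $S^n$, and its image is annihilated by $u$. So the free module $Z$
has rank less than $n$. It contains the columns of $M$, and therefore $M$ is
not full.
\end{proof}

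\begin{lemma}\label{recognition}
{\rm (i)} Elements $f_1,\ldots,f_n$ of a skew field $S$ are free generators
of a free skew field if and only if $df_1,\ldots,df_n$ are left linearly
independent over $S^e$.

{\rm (ii)} Let $E_1,E_2$ and $C\subseteq E_1\cap E_2$ be skew subfields of
$S$. The skew field generated by $E_1$ and $E_2$ is naturally isomorphic to
$E_1\circ_CE_2$ if and only if $I_{E_1}\cap I_{E_2}=I_C$.

{\rm (iii)} Embeddings of skew fields $E_1\to S_1$ and $E_2\to S_2$ over $C$
extend to an embedding $E_1\circ_CE_2\to S_1\circ_CS_2$.
\end{lemma}

\begin{proof}
Let $A\to S$ be a homomorphism, where $A$ contains a skew field $C$, and let
$\Omega$ be the kernel of the multiplication $A\otimes_CA\to A$. The sequence
\[
0\to S\otimes_A\Omega\to S\otimes_CA\to S\to 0
\]
of right $A$-modules is exact and its middle term is free. Hence
\[
\Tor_1^A(S,S)=\ker(S\otimes_A\Omega\otimes_AS\to S\otimes_CS).
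\]
The bimodule $\Omega$ represents the derivations of $A$ which vanish on $C$.
If $A$ is a free algebra and $C=K$, then $\Omega$ is free on the
differentials of the generators, and Lemma \ref{Tor lemma} gives (i). If
$A=E_1\ast_CE_2$, then $\Omega$ is the direct sum of the bimodules induced
from the corresponding bimodules of $E_1$ and $E_2$. In this case the above
map is
\[
I_{E_1}/I_C\oplus I_{E_2}/I_C\to S^e/I_C,
\]
which gives (ii). Finally, for $S=S_1\circ_CS_2$ we have
$I_C\subseteq I_{E_1}\cap I_{E_2}\subseteq I_{S_1}\cap I_{S_2}=I_C$. So (iii)
follows from (ii).
\end{proof}

From now on $R=U^e$. For skew subfields $E$ of $U$, the ideals $I_E$ are
taken in $R$ unless another ring is indicated. The ring $R$ is the universal
localization of the fir $K\langle X\rangle\otimes U^{\op}$ at the full
matrices over $K\langle X\rangle$. By (b), all left ideals of $R$ are
projective. We consider the embeddings
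\[
R\subseteq K((G))\otimes U^{\op}\subseteq Q=U^{\op}((G)).
\]
The ring in the middle consists of the series whose coefficients span a
finite dimensional vector space over $K$. In particular, $R$ is a domain.

For a finitely generated projective left $R$-module $P$ we put
$\rk P=\dim_Q(Q\otimes_RP)$. A nonzero idempotent matrix over $R$ is nonzero
over $Q$, so $\rk P=0$ only for $P=0$. The {\it rank} of a finitely generated
skew subfield $E$ of $U$ is
\[
\rk E=\rk I_E.
\]

\begin{lemma}\label{rank lemma}
{\rm (i)} The rank of $K(f_1,\ldots,f_n)\subseteq U$ is at most $n$. It is
equal to $n$ if and only if $f_1,\ldots,f_n$ are free generators. If
$E\not=K$ is finitely generated and commutative, then $\rk E=1$.

{\rm (ii)} If $D\subseteq U$ is generated by finitely generated skew
subfields $E_1$ and $E_2$, then the exact sequence
\begin{equation}\label{split sequence}
0\to I_{E_1}\cap I_{E_2}\to I_{E_1}\oplus I_{E_2}\to I_D\to 0
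\end{equation}
splits. Hence $I_{E_1}\cap I_{E_2}$ is finitely generated, of rank
$\rk E_1+\rk E_2-\rk D$.
\end{lemma}

\begin{proof}
The surjection $R^n\to\sum R\,df_i$ splits. Its kernel is zero if and only if
it has rank zero, and we apply Lemma \ref{recognition} (i). If $E$ is
commutative and $a\in E\setminus K$, then (\ref{commuting}) shows that
$1\otimes da$ spans $Q\otimes_RI_E$. Part (ii) holds because $I_D$ is
projective.
\end{proof}

\section{Computations with Malcev -- Neumann series}

For $0\not=a\in K((G))$ let $\nu(a)$ be the least element of the support of
$a$. Then $\nu(ab)=\nu(a)\nu(b)$. If $a\notin K$, then after subtracting a
scalar we have $\nu(a)\not=1$. In particular, $a$ is transcendental over $K$.
We need the following theorem of Bergman \cite{B2}, see also
\cite[Section 1.5]{C3}.

\begin{lemma}\label{Bergman}
Let $0\not=a\in K((G))$, $\nu(a)\not=1$, and let $t>1$ generate the
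centralizer of $\nu(a)$ in $G$. Then $a$ is conjugate in $K((G))$ to an
element of $K((t))$.
\end{lemma}

Let $t>1$ be an element of $G$ which is not a proper power, and let $T$ be
the subgroup generated by $t$. The centralizer in $K((G))$ of a nonscalar
$a\in K((t))$ is $K((t))$. Indeed, we may assume that $\nu(a)\not=1$. If $c$
commutes with $a$, then so does the part $c_0$ of $c$ supported outside $T$.
If $c_0\not=0$, then $\nu(c_0)$ commutes with $\nu(a)$ and lies in $T$, which
is impossible. Together with Lemma \ref{Bergman}, this gives the known fact
that $C_U(a)$ is commutative for all $a\in U\setminus K$.

\begin{lemma}\label{disjoint}
Let $E\subseteq S$ be skew fields, $a\in E$ and $C=C_E(a)$. Then the
multiplication maps $E\otimes_CC_S(a)\to S$ and $C_S(a)\otimes_CE\to S$ are
injective.
\end{lemma}

\begin{proof}
Let $l_i\in C_S(a)$ be left linearly independent over $C$. Assume that
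$\sum e_il_i=0$ is a shortest nontrivial relation with $e_i\in E$ and
$e_1=1$. The relation $\sum(ae_i-e_ia)l_i=0$ is shorter. Hence all $e_i$ lie
in $C$, a contradiction. The second map is treated symmetrically.
\end{proof}

\begin{lemma}\label{overlap}
Let $t>1$ not be a proper power. Let $v_1,\ldots,v_r\in K((G))$ be right
linearly independent and let $u_1,\ldots,u_s\in K((G))$ be left linearly
independent over $K((t))$. Then the solutions of
\[
\sum_{k,i}v_kc_{ki}u_i=0,\qquad c_{ki}\in K((t)),
\]
form a finite dimensional vector space over $K$.
\end{lemma}

\begin{proof}
We may replace each of the two families by another basis of its span. The
projection of a series onto its part supported in a coset $\gamma T$ is
right $K((t))$-linear. Subtracting right multiples of $v_1$ from
$v_2,\ldots,v_r$, we make their supports disjoint from $\nu(v_1)T$.
Continuing in this way, we may assume that the cosets $\nu(v_k)T$ are
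pairwise different. Similarly, we may assume that the cosets $T\nu(u_i)$ are
pairwise different.

For $(k,i)\not=(l,j)$ consider the equation
\begin{equation}\label{coincidence}
\nu(v_k)t^m\nu(u_i)=\nu(v_l)t^n\nu(u_j),\qquad m,n\in\mathbb Z.
\end{equation}
If $k=l$, it has no solutions. If $k\not=l$, then
$\gamma=\nu(v_l)^{-1}\nu(v_k)\notin T$, and two solutions give
$\gamma t^{m_1-m_2}\gamma^{-1}=t^{n_1-n_2}$. Since $T$ is a maximal cyclic
subgroup of a free group, $\gamma T\gamma^{-1}\cap T=1$, so the two solutions
coincide. Thus only finitely many triples $(k,i,m)$ take part in an equality
(\ref{coincidence}).

Assume that for each of these triples the coefficient of $t^m$ in $c_{ki}$
is zero. Then $\nu$ takes pairwise different values on the nonzero summands
$v_kc_{ki}u_i$, and the sum can vanish only if all $c_{ki}=0$. So a solution
is determined by finitely many of its coefficients.
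\end{proof}

Now we fix $a\in U\setminus K$. Let $L=C_U(a)$ and
$\Gamma=L\otimes L\subseteq R$. Then $\Gamma$ is a commutative domain which
contains $da$. Let $\{u_i\}$ be a left basis and $\{v_k\}$ a right basis of
$U$ over $L$.

\begin{theorem}\label{pole theorem}
Let $x,y\in R$ be written in the form
\[
x=\sum_{k,l}(v_k\otimes u_l)\xi_{kl},\qquad
y=\sum_{i,j}\eta_{ij}(u_i\otimes v_j),\qquad \xi_{kl},\eta_{ij}\in\Gamma.
\]
The element $x(da)^{-1}y$ of $Q$ belongs to $R$ if and only if all products
$\xi_{kl}\eta_{ij}$ belong to $\Gamma\,da$.
\end{theorem}

\begin{proof}
The sufficiency is clear. Assume that $x(da)^{-1}y\in R$. Conjugation by an
element of $K((G))$ is an automorphism of $Q$ which fixes the coefficient
field $U^{\op}$. By Lemma \ref{Bergman}, we may therefore change the
embedding of $U$ in $K((G))$ so that $a\in K((t))$, where $t>1$ is not a
proper power. Then $L=U\cap K((t))$. By Lemma \ref{disjoint}, the $v_k$ are
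right independent and the $u_i$ are left independent over $K((t))$. Only
finitely many of them occur below.

The commutative subfield $L''((t))$ of $Q$ contains $\Gamma$. Hence
\[
m_{klij}=\xi_{kl}(da)^{-1}\eta_{ij}=\sum_n m_{klij}(n)''\,t^n,\qquad
m_{klij}(n)\in L.
\]
Since $u''m''v''=(vmu)''$, we have
\[
x(da)^{-1}y=\sum_{k,i}v_kM_{ki}u_i,\qquad
M_{ki}=\sum_n\Big(\sum_{l,j}v_j\,m_{klij}(n)\,u_l\Big)''t^n,
\]
where in the first sum $v_k$ and $u_i$ are considered as series in $K((G))$.

We apply Lemma \ref{overlap} twice. A $K$-linear function $\lambda$ on
$U^{\op}$, applied to all coefficients, defines a homomorphism of
$K((G))$-bimodules $Q\to K((G))$. The functions $\lambda$ which annihilate
the element $x(da)^{-1}y$ of $R$ form a subspace of finite codimension. For
them $\sum v_k\lambda(M_{ki})u_i=0$, so the tuples $(\lambda(M_{ki}))$ lie in
a finite dimensional space. Hence the functions which annihilate all
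$M_{ki}$ also form a subspace of finite codimension. This means that the
elements
\[
\sum_{l,j}v_j\,m_{klij}(n)\,u_l,\qquad n\in\mathbb Z,
\]
span a finite dimensional space over $K$. By Lemma \ref{overlap} again, the
same holds for the elements $m_{klij}(n)$. Therefore
$m_{klij}\in K((t))\otimes L$.

The ring $K((t))\otimes L$ is a free module over the domain $\Gamma$, with a
basis containing 1. Since $m_{klij}\,da\in\Gamma$, we conclude that
$m_{klij}\in\Gamma$.
\end{proof}

\begin{corollary}\label{no common factor}
Let $a,b\in U$ not commute and let $\omega\in Q$. If $\omega\,da\in R$ and
$\omega\,db\in R$, then $\omega\in R$.
\end{corollary}

\begin{proof}
Since $b\notin L$, we may include $1$ and $b$ in both bases. Then one of the
coefficients $\eta_{ij}$ of $y=db=b\otimes 1-1\otimes b$ is equal to 1.
Theorem \ref{pole theorem} for $x=\omega\,da$ gives $x\in R\,da$.
\end{proof}

\begin{corollary}\label{rank one}
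Let $E$ be a skew subfield of $U$, $a\in E\setminus K$ and $C=C_E(a)$. If $P$
is a finitely generated left ideal of $R$ of rank one and
$da\in P\subseteq I_E$, then $P\subseteq I_C$. In particular, a finitely
generated skew subfield of rank at most one is commutative.
\end{corollary}

\begin{proof}
The natural map $Q\otimes_RP\to Q$ is an isomorphism. Hence every
homomorphism $P\to R$ is the right multiplication by an element of $Q$. A
dual basis of the projective module $P$ gives finitely many $\omega_s\in Q$
and $x_s\in P$ such that $P\omega_s\subseteq R$ and $\sum\omega_sx_s=1$.
Consequently,
\[
P=\{x\in R\mid x\omega_s\in R\text{ for all }s\}.
\]
Since $da\in P$, we have $\omega_s\in(da)^{-1}R$. By Theorem
\ref{pole theorem}, if $x\in P$, then all its coefficients $\xi_{kl}$ belong
to $P$. So $P$ is generated by $P\cap\Gamma$.

By Lemma \ref{disjoint}, a basis of $L$ over $C$ is right independent over
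$E$. Hence the map $L\otimes_CL\to U\otimes_EU$ is injective, which gives
$\Gamma\cap I_E\subseteq I_C$. Thus $P\subseteq I_C$. If $\rk E=1$, we take
$P=I_E$ and obtain $E=C$ from (\ref{membership}). If $\rk E=0$, then $E=K$.
\end{proof}

\section{The analogue of the theorem of Shenitzer}

For an element $a$ of a skew field $E$, the set
\[
J_E(a)=\{\delta a\mid \delta:E\to E^e\text{ is a derivation}\}
\]
is a right ideal of $E^e$ which contains $da$. By definition, $a$ is
unimodular in $E$ if $J_E(a)=E^e$. Let $D$ be a skew field containing $E$.
The components of a derivation $\delta:E\to D^e$ with respect to a left basis
of $D^e$ over $E^e$ are again derivations. Hence
\begin{equation}\label{components}
\delta a\in J_E(a)D^e.
\end{equation}

With a pair of embeddings $\iota=(\iota_1,\iota_2)$ of $E$ in a skew field
$S$ we associate the linear map
\[
\langle\ \rangle_\iota:E^e\to S,\qquad
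\langle u\otimes v\rangle_\iota=\iota_2(v)\iota_1(u).
\]
Since $\langle x(u\otimes v)\rangle_\iota=
\iota_2(v)\langle x\rangle_\iota\,\iota_1(u)$, its kernel is a proper right
ideal. We say that the pair $\iota$ is {\it critical} for $a$ if this kernel
contains $J_E(a)$. In this case $\langle da\rangle_\iota=0$, so $\iota_1$ and
$\iota_2$ agree on $K(a)$.

\begin{lemma}\label{unimodular lemma}
{\rm (i)} A free generator of a free skew field is unimodular in it. If $a$
is unimodular in $E$, then $C_E(a)=K(a)$.

{\rm (ii)} An element $a$ is not unimodular in $E$ if and only if there is a
critical pair for $a$.
\end{lemma}

\begin{proof}
(i) Let $E$ be free on $f_1,\ldots,f_n$. By Lemma \ref{recognition} (i), the
$df_i$ form a basis of $I_E\subseteq E^e$. The coefficient of $df_1$ in $dc$
is a derivation of $c$, and it sends $f_1$ to 1.

Now let $\delta a=1$ and $c\in C_E(a)$. By (\ref{commuting}),
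$dc=da\cdot\delta c$. The antiautomorphism $u\otimes v\mapsto v\otimes u$ of
$E^e$ changes the signs of $da$ and $dc$. Hence $dc\in E^eda$, and
$c\in K(a)$ by (\ref{membership}).

(ii) If a critical pair exists, then $J_E(a)$ is proper. Conversely, let
$N=E^e/J_E(a)\not=0$ and let $e\in N$ be the class of 1. We consider the
right $E^e$-module $N$ as an $E$-bimodule by $vnu=n(u\otimes v)$. Its tensor
ring over $E$ is a fir and embeds in a skew field $S$. Put $\iota_1(u)=u$
and $\iota_2(v)=e^{-1}ve$. If $x=\sum u_i\otimes v_i\in J_E(a)$, then
$\langle x\rangle_\iota=e^{-1}\sum v_ieu_i=0$.
\end{proof}

\begin{theorem}\label{amalgam theorem}
Let $D\subseteq U$ be generated by finitely generated skew subfields $E_1$
and $E_2$ which have a common element $a\notin K$. Then
\[
\rk D\leq\rk E_1+\rk E_2-1.
\]
If equality holds and $C_{E_1}(a)=K(a)$, then $D=E_1\circ_{K(a)}E_2$ and $a$
is unimodular in at least one of $E_1$ and $E_2$.
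\end{theorem}

\begin{proof}
The left ideal $P=I_{E_1}\cap I_{E_2}$ contains $da\not=0$, so the inequality
follows from Lemma \ref{rank lemma} (ii). Under the additional assumptions,
$\rk P=1$, and Corollary \ref{rank one} gives
\[
P=I_{K(a)}=R\,da.
\]
Hence $D=E_1\circ_{K(a)}E_2$ by Lemma \ref{recognition} (ii).

The module $R\,da$ is free on $da$ and the sequence (\ref{split sequence})
splits. So there are homomorphisms $\varphi_i:I_{E_i}\to R$ with
$\varphi_1(da)+\varphi_2(da)=1$. Let $\pi:R\to D^e$ be a homomorphism of left
$D^e$-modules with $\pi(1)=1$. The maps $\pi\varphi_id:E_i\to D^e$ are
derivations, and (\ref{components}) gives
\begin{equation}\label{unit}
1\in J_{E_1}(a)D^e+J_{E_2}(a)D^e.
\end{equation}

Assume that $a$ is unimodular neither in $E_1$ nor in $E_2$. Choose critical
pairs
\[
\alpha_1,\alpha_2:E_1\to S_1,\qquad \beta_1,\beta_2:E_2\to S_2
\]
for $a$. Each pair defines a single embedding of $K(a)$, so we can form
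$S=S_1\circ_{K(a)}S_2$. By Lemma \ref{recognition} (iii), for $k=1,2$ the
maps $\alpha_k$ and $\beta_k$ have a common extension $\iota_k:D\to S$. The
kernel of $\langle\ \rangle_\iota$ is a proper right ideal of $D^e$ which
contains both $J_{E_1}(a)$ and $J_{E_2}(a)$. This contradicts (\ref{unit}).
\end{proof}

\begin{corollary}\label{root corollary}
Let $E\subseteq U$ be finitely generated and let $a\in E\setminus K$. Assume
that $C_E(a)=K(a)$ and that $a$ is not unimodular in $E$. If $h\in U$
commutes with $a$ and $h\notin K(a)$, then $\rk E(h)<\rk E$. In particular,
if $\rk E=2$, then $C_U(a)=K(a)$.
\end{corollary}

\begin{proof}
The field $E_2=K(a,h)$ is commutative, so it has rank one. By Lemma
\ref{unimodular lemma} (i), $a$ is not unimodular in $E_2$. Hence the
inequality in Theorem \ref{amalgam theorem} for $E_1=E$ is strict. If
$\rk E=2$, then $E$ is not commutative. By Corollary \ref{rank one},
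$\rk E(h)\geq 2$, so no such $h$ exists.
\end{proof}

\begin{remark}\label{rank remark}
If $r\in K(z)$ is nonconstant and $r(h)\in E$, then always
$\rk E(h)\leq\rk E$. This is clear for $h\in K$. Otherwise $r(h)\notin K$,
and we apply the first part of Theorem \ref{amalgam theorem} to $E$ and
$K(h)$.
\end{remark}

\section{The solution of Problem \ref{main problem}}

First we check the assumptions of Corollary \ref{root corollary} for sums and
products.

\begin{lemma}\label{sum lemma}
Let $E\subseteq U$ be generated by skew subfields $E_1,E_2$ such that
$I_{E_1}\cap I_{E_2}=0$. Let $a\in E_1\setminus K$, $b\in E_2\setminus K$,
and let $c=a+b$ or $c=ab$.

{\rm (i)} The element $c$ is not a scalar and $C_E(c)=K(c)$.

{\rm (ii)} If $a$ is not unimodular in $E_1$ and $b$ is not unimodular in
$E_2$, then $c$ is not unimodular in $E$.
\end{lemma}

\begin{proof}
(i) If $a$ and $b$ commuted, then $da\,db=db\,da$ would be a nonzero element
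of $I_{E_1}\cap I_{E_2}$. So they do not commute, and $c\notin K$. We have
\[
dc=\lambda\,da+\mu\,db,
\]
where $\lambda=\mu=1$ for the sum and $\lambda=b''$, $\mu=a'$ for the
product. In both cases $\lambda$ and $\mu$ are commuting units of $R$, $\mu$
commutes with $da$, and $\lambda$ commutes with $db$.

Let $h\in C_E(c)$ and $dh=x+y$, where $x\in I_{E_1}$, $y\in I_{E_2}$. We
compare the components of the equality $dc\,dh=dh\,dc$ in
$I_{E_1}\oplus I_{E_2}$. For $\omega=(dc)^{-1}dh\in Q$ this gives
\[
x=\omega\lambda\,da,\qquad y=\omega\mu\,db.
\]
Hence $(\omega\lambda\mu)da=x\mu$ and $(\omega\lambda\mu)db=y\lambda$ belong
to $R$. By Corollary \ref{no common factor}, $\omega\in R$. Therefore
$dh=x+y=\omega\,dc\in I_{K(c)}$ and $h\in K(c)$.

(ii) By Lemma \ref{recognition} (ii), $E=E_1\circ_KE_2$. Let
$\alpha_1,\alpha_2:E_1\to S_1$ and $\beta_1,\beta_2:E_2\to S_2$ be critical
pairs for $a$ and $b$, respectively, and let $S=S_1\circ_KS_2$. We denote
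the images of $a$ and $b$ in $S$ by the same letters. By (\ref{components}),
\[
J_E(c)\subseteq\lambda J_{E_1}(a)E^e+\mu J_{E_2}(b)E^e.
\]
Let $\iota_1:E\to S$ extend $\alpha_1$ and $\beta_1$. If $c=a+b$, we let
$\iota_2$ extend $\alpha_2$ and $\beta_2$, and the pair $\iota$ is critical
for $c$.

If $c=ab$, let $\kappa:E\to S$ be the common extension of the embeddings
$v\mapsto a^{-1}\alpha_2(v)a$ of $E_1$ in $S_1$ and
$v\mapsto b^{-1}\beta_2(v)b$ of $E_2$ in $S_2$. Put
$\iota_2(v)=ab\,\kappa(v)(ab)^{-1}$ and $s=aba^{-1}$. Then
\[
\iota_2(v)=s\alpha_2(v)s^{-1}\text{ for }v\in E_1,\qquad
\iota_2(v)=a\beta_2(v)a^{-1}\text{ for }v\in E_2.
\]
In particular, $\iota_2(b)=s$. Consequently,
\[
\langle b''(u\otimes v)\rangle_\iota=\iota_2(v)s\alpha_1(u)
=s\langle u\otimes v\rangle_\alpha,\qquad u,v\in E_1,
\]
\[
\langle a'(u\otimes v)\rangle_\iota=\iota_2(v)a\beta_1(u)
=a\langle u\otimes v\rangle_\beta,\qquad u,v\in E_2,
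\]
and again $\iota$ is critical for $c$.
\end{proof}

\begin{theorem}\label{centralizer theorem}
Let $a,b\in U$ not commute.

{\rm (i)} If neither $a$ nor $b$ generates its centralizer in $U$, then both
$a+b$ and $ab$ generate their centralizers in $U$.

{\rm (ii)} The commutator $ab-ba$ always generates its centralizer in $U$.
\end{theorem}

\begin{proof}
(i) Choose $f\in C_U(a)\setminus K(a)$ and $g\in C_U(b)\setminus K(b)$. The
fields $E_1=K(a,f)$ and $E_2=K(b,g)$ have rank one. By Lemma
\ref{unimodular lemma} (i), $a$ is not unimodular in $E_1$ and $b$ is not
unimodular in $E_2$. The skew field $E$ generated by $E_1$ and $E_2$ is not
commutative. By Corollary \ref{rank one} and Lemma \ref{rank lemma} (ii),
$\rk E=2$ and $I_{E_1}\cap I_{E_2}=0$. Now we apply Lemma \ref{sum lemma}
and Corollary \ref{root corollary}.

(ii) Let $E=K(a,b)$ and $c=ab-ba$. As above, $\rk E=2$, so $da,db$ is a basis
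of $I_E$. For every derivation $\delta$ of $E$,
\[
\delta c=da\cdot\delta b-db\cdot\delta a.
\]
For $\delta=d$ this shows that $c\notin K$. It also shows that the pair of
identity maps of $E$ is critical for $c$.

Let $h\in C_E(c)$, $dh=x\,da+y\,db$ with $x,y\in R$, and
$\omega=(dc)^{-1}dh$. Comparing the coefficients in $dc\,dh=dh\,dc$, we
obtain $x=-\omega\,db$ and $y=\omega\,da$. By Corollary
\ref{no common factor}, $\omega\in R$. Hence $dh=\omega\,dc\in I_{K(c)}$ and
$C_E(c)=K(c)$. Corollary \ref{root corollary} completes the proof.
\end{proof}

The degree of a nonconstant $p\in K(z)$ is $[K(z):K(p)]$. When a rational
function is evaluated at a scalar, we assume that the value is defined. The
case $n=2$ of the next theorem solves Problem \ref{main problem}.

\begin{theorem}\label{Fermat theorem}
Let $n\geq 2$ and let $p_1,\ldots,p_n,r\in K(z)$ be of degree at least $2$.
If $f_1,\ldots,f_n,h\in U$ satisfy
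\[
p_1(f_1)+\cdots+p_n(f_n)=r(h)\quad\text{or}\quad
p_1(f_1)\cdots p_n(f_n)=r(h),
\]
then $\rk K(f_1,\ldots,f_n,h)\leq n-1$. For $n=2$, the elements $f_1,f_2,h$
commute pairwise.
\end{theorem}

\begin{proof}
Let $E=K(f_1,\ldots,f_n)$ and let $a\in E$ be the left hand side of the
equation. By Remark \ref{rank remark}, we may assume that $\rk E=n$. Then
$df_1,\ldots,df_n$ is a basis of $I_E$, and all $f_i$ are transcendental over
$K$. Since $f_i\notin K(p_i(f_i))$, the element $p_i(f_i)$ is not unimodular
in $K(f_i)$.

We apply Lemma \ref{sum lemma} to $K(f_1,\ldots,f_{i-1})$ and $K(f_i)$,
successively for $i=2,\ldots,n$. It follows that $a\notin K$, that
$C_E(a)=K(a)$, and that $a$ is not unimodular in $E$. Since $a=r(h)$ and
$\deg r\geq 2$, the element $h$ commutes with $a$ and does not belong to
$K(a)$. By Corollary \ref{root corollary}, $\rk E(h)<n$. The last statement
follows from Corollary \ref{rank one}.
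\end{proof}

\begin{corollary}
Let $p,q,r\in K[z]$ be of degree at least $2$ and let
$f,g,h\in K\langle X\rangle$.

{\rm (i)} If $p(f)+q(g)=r(h)$, then $f,g,h\in K[u]$ for some
$u\in K\langle X\rangle$.

{\rm (ii)} If $K$ is algebraically closed and $fg\not=gf$, then
$p(f)+q(g)-\lambda$ is irreducible in $K\langle X\rangle$ for all but finitely
many $\lambda\in K$.
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{Fermat theorem} and the centralizer
theorem of Bergman \cite{B1}. By (i), if $fg\not=gf$, then $p(f)+q(g)$ is not
of the form $r(h)$ with $\deg r\geq 2$. In particular, it is not constant.
The free Bertini theorem of Vol\v ci\v c \cite[Theorem 1]{V} states that for
such a polynomial $c$, the polynomials $c-\lambda$ are irreducible with
finitely many exceptions.
\end{proof}

\begin{example}
The bound in Theorem \ref{Fermat theorem} is exact. Let the characteristic of
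$K$ be different from 2, let $x_1,\ldots,x_{n-1}\in X$ and
$s=x_1^2+\cdots+x_{n-1}^2$. Then
\[
x_1^2+\cdots+x_{n-1}^2+\Big(\frac{s-1}{2}\Big)^2=\Big(\frac{s+1}{2}\Big)^2,
\]
and this solution generates a skew field of rank $n-1$. It is also essential
that the unknowns are rational. In characteristic 0, the binomial series
gives an element $h$ of the algebra of noncommutative power series in $x,y$
such that $(1+x)^2+y^2=h^2$.
\end{example}

\section{Values of group words}

An element of a free group is primitive if it belongs to a basis. We use the
following criterion, see Umirbaev \cite{U} and Dicks and Dunwoody
\cite[Chapter IV]{DD}: {\it An element $w\in G$ is primitive if and only if
the row of its Fox derivatives is right invertible over $KG$.} Equivalently,
there is a map $\theta:G\to KG$ such that
\begin{equation}\label{crossed}
\theta(\gamma_1\gamma_2)=\theta(\gamma_1)+\gamma_1\theta(\gamma_2),\qquad
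\theta(w)=1.
\end{equation}

\begin{lemma}\label{word lemma}
Let $1\not=w\in G$.

{\rm (i)} If $w$ is unimodular in $U$, then $w$ is primitive in $G$.

{\rm (ii)} If $w$ is not a proper power in $G$, then $C_U(w)=K(w)$.
\end{lemma}

\begin{proof}
(i) Let $V=KG$ be the left regular module and let $M$ be the space of series
$\sum v_\gamma[\gamma]$, $v_\gamma\in V$, with well ordered support in $G$.
The rules
\[
\sigma\cdot v[\gamma]=(\sigma v)[\sigma\gamma],\qquad
v[\gamma]\cdot\sigma=v[\gamma\sigma],\qquad \sigma\in G,
\]
extend to series in the same way as the multiplication of $K((G))$, and make
$M$ a $K((G))$-bimodule. We compose a derivation $U\to R$ which sends $w$ to
1 with the bimodule homomorphism $R\to M$ which sends 1 to $1[w]$. This gives
a derivation $\delta:U\to M$ with $\delta w=1[w]$. Let $\theta(\gamma)$ be
the coefficient of $[\gamma]$ in $\delta\gamma$. Then $\theta$ satisfies
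(\ref{crossed}).

(ii) For a subgroup $H$ of $G$, let $U_H$ be the skew subfield of $K((G))$
generated by $H$. By the theorem of M. Hall \cite{H}, $w$ belongs to a basis
of a subgroup $H$ of finite index. By (c), $U_H$ is the free skew field on
this basis. So the centralizer of $w$ in $U_H$ is $K(w)$, by Lemma
\ref{unimodular lemma} (i).

Let $N\subseteq H$ be a normal subgroup of finite index in $G$. The sum
$\bigoplus U_N\gamma$ over coset representatives of $N$ is a domain of finite
dimension over $U_N$. Hence it is a skew field and coincides with $U$. It
follows that every element of $U$ with support in $H$ belongs to $U_H$. As we
saw after Lemma \ref{Bergman}, an element which commutes with $w$ is
supported on the powers of $w$. Thus $C_U(w)\subseteq U_H$.
\end{proof}

\begin{theorem}\label{word theorem}
Let $w\not=1$ be an element of the free group of rank $n$ which is neither
primitive nor a proper power, and let $r\in K(z)$ be of degree at least $2$.
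If $h\in U$ and nonzero $f_1,\ldots,f_n\in U$ satisfy
\[
w(f_1,\ldots,f_n)=r(h),
\]
then $\rk K(f_1,\ldots,f_n,h)\leq n-1$. For $n=2$, the elements $f_1,f_2,h$
commute pairwise.
\end{theorem}

\begin{proof}
By Remark \ref{rank remark}, we may assume that $E=K(f_1,\ldots,f_n)$ has
rank $n$. Then $E$ is the free skew field on $f_1,\ldots,f_n$, by Lemma
\ref{rank lemma} (i). Lemma \ref{word lemma}, applied to $E$, shows that the
nonscalar element $a=w(f_1,\ldots,f_n)$ is not unimodular in $E$ and that
$C_E(a)=K(a)$. Since $a=r(h)$, the element $h$ commutes with $a$ and does not
belong to $K(a)$. It remains to apply Corollaries \ref{root corollary} and
\ref{rank one}.
\end{proof}

\begin{remark}
By (c), a finitely generated subgroup of $G$ generates a skew subfield of the
same rank. So for $f_1,\ldots,f_n,h\in G$ and $r=z^m$, Theorem
\ref{word theorem} is the theorem of Baumslag and Steinberg \cite{BS}.
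Neither assumption on $w$ can be omitted. If $w=v^m$, then the free
generators together with $h=v$ form a solution of rank $n$. If $w=x_1$, we
take $f_1=x_1^m$, $h=x_1$, and $f_i=x_i$ for $i>1$.
\end{remark}

\begin{thebibliography}{MM}

\bibitem[BS]{BS} G. Baumslag, A. Steinberg,
Residual nilpotence and relations in free groups,
Bull. Amer. Math. Soc. {\bf 70} (1964), 283--284.

\bibitem[B1]{B1} G.M. Bergman,
Centralizers in free associative algebras,
Trans. Amer. Math. Soc. {\bf 137} (1969), 327--344.

\bibitem[B2]{B2} G.M. Bergman,
Conjugates and $n$th roots in Hahn--Laurent group rings,
Bull. Malaysian Math. Soc. (2) {\bf 1} (1978), 29--41.

\bibitem[BD]{BD} G.M. Bergman, W. Dicks,
Universal derivations and universal ring constructions,
Pacific J. Math. {\bf 79} (1978), 293--337.

\bibitem[C1]{C1} P.M. Cohn,
Centralisateurs dans les corps libres,
in: S\'eries formelles en variables non commutatives et applications,
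Paris, 1978.

\bibitem[C2]{C2} P.M. Cohn,
Skew Fields. Theory of General Division Rings,
Cambridge Univ. Press, 1995.

\bibitem[C3]{C3} P.M. Cohn,
Free Ideal Rings and Localization in General Rings,
Cambridge Univ. Press, 2006.

\bibitem[DD]{DD} W. Dicks, M.J. Dunwoody,
Groups Acting on Graphs, Cambridge Univ. Press, 1989.

\bibitem[E]{E} Eigenvalues of noncommutative rational functions,
preprint, 2026, arXiv:2612.35832.

\bibitem[H]{H} M. Hall, Jr.,
Coset representations in free groups,
Trans. Amer. Math. Soc. {\bf 67} (1949), 421--432.

\bibitem[KS]{KS} H. Krause, J. \v S\v tov\'\i\v cek,
The telescope conjecture for hereditary rings via Ext-orthogonal pairs,
Adv. Math. {\bf 225} (2010), 2341--2364.

\bibitem[L1]{L1} J. Lewin,
On the intersection of augmentation ideals,
J. Algebra {\bf 16} (1970), 519--522.

\bibitem[L2]{L2} J. Lewin,
Fields of fractions for group algebras of free groups,
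Trans. Amer. Math. Soc. {\bf 192} (1974), 339--346.

\bibitem[LW]{LW} L. Louder, H. Wilton,
Negative immersions for one-relator groups,
Duke Math. J. {\bf 171} (2022), 547--594.

\bibitem[Ly]{Ly} R.C. Lyndon,
The equation $a^2b^2=c^2$ in free groups,
Michigan Math. J. {\bf 6} (1959), 89--95.

\bibitem[LS]{LS} R.C. Lyndon, M.P. Sch\"utzenberger,
The equation $a^M=b^Nc^P$ in a free group,
Michigan Math. J. {\bf 9} (1962), 289--298.

\bibitem[MM]{MM} A.G. Myasnikov, N.A. Miasnikov,
Centralizers in free group algebras: the curve is always a line,
preprint, 2026, arXiv:2612.02789.

\bibitem[Sc]{Sc} A.H. Schofield,
Representations of Rings over Skew Fields,
London Math. Soc. Lecture Note Ser. {\bf 92}, Cambridge Univ. Press, 1985.

\bibitem[Se]{Se} Z. Sela,
Noncommutative algebraic geometry, I: Monomial equations with a single
variable, Model Theory {\bf 3} (2024).

\bibitem[Sh]{Sh} A. Shenitzer,
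Decomposition of a group with a single defining relation into a free product,
Proc. Amer. Math. Soc. {\bf 6} (1955), 273--279.

\bibitem[U]{U} U.U. Umirbaev,
Primitive elements of free groups,
Russian Math. Surveys {\bf 49} (1994), No. 2, 184--185.

\bibitem[V]{V} J. Vol\v ci\v c,
Free Bertini's theorem and applications,
Proc. Amer. Math. Soc. {\bf 148} (2020), 3661--3671; arXiv:1908.08948.

\end{thebibliography}

\end{document}
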